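\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\DA}{\mathbf{d}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\renewcommand{\phi}{\varphi}

\begin{document}

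\title[Singular reduction of hamiltonian Lie algebroids]{Singular reduction and linearization of hamiltonian Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blohmann and Weinstein proved that the zero locus of the momentum section of a hamiltonian Lie algebroid is coisotropic at its clean points. They conjectured that, over a symplectic manifold, its singularities are conical if the Lie algebroid comes from a proper Lie groupoid which is hamiltonian in a sense yet to be determined. We prove the conjecture with no condition on the groupoid other than properness. At every zero there are Darboux coordinates and a frame in which each component of the momentum section is linear or quadratic. If the groupoid is source-connected, the reduced space is a stratified symplectic space.

We then determine when the Lie algebroid, the symplectic form, and the momentum section can be linearized simultaneously, in a weighted sense, around an orbit in the zero locus. There is exactly one obstruction, a class in the first Lie algebroid cohomology, and it vanishes if the source fibres are simply connected. An example over $\bbC^2$ shows that the symplectic Bochner theorem does not extend to all proper hamiltonian Lie algebroids.
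\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the zero locus of a momentum section at the points where it is singular. Our guide is the case of a hamiltonian action of a compact group $G$ on a symplectic manifold $(M,\omega)$, with momentum map $\mu$ and zero locus $Z=\mu^{-1}(0)$. There, three facts are classical:
\begin{enumerate}
\item $Z$ is locally a quadratic cone \cite{AMM};
\item $Z/G$ is a stratified symplectic space \cite{SL};
\item around each orbit in $Z$, the action, $\omega$, and $\mu$ have a simultaneous normal form \cite{GS,Marle}. At a fixed point this is the symplectic Bochner theorem \cite{We77}: the action is linear in suitable Darboux coordinates.
\end{enumerate}
One usually deduces (1) and (2) from (3). We will see that (1) and (2) hold for the hamiltonian Lie algebroids of all source-connected proper groupoids, although (3) does not.

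\begin{Definition}[Blohmann and Weinstein \cite{BW}]
Let $A$ be a Lie algebroid with anchor $\rho$ and differential $\DA$ over a manifold $M$ with a closed 2-form $\omega$. Define $\gamma\in\Omega^1(M,A^*)$ by $\langle\gamma,a\rangle=\iota_{\rho a}\omega$. A connection $D$ on $A$ and a section $\mu$ of $A^*$, the \textbf{momentum section}, make $A$ \textbf{hamiltonian} if
\begin{equation*}
\mathrm{(H1)}\ \ D\gamma=0\,,\qquad
\mathrm{(H2)}\ \ D\mu=\gamma\,,\qquad
\mathrm{(H3)}\ \ \DA\mu=-\rho^*\omega\,.
\end{equation*}
\end{Definition}

A principal result of \cite{BW}, Theorem 5.4 there, concerns the clean locus $Z_{\mathrm{cl}}$, the open part of $Z$ on which $Z$ is a submanifold whose vanishing ideal is generated by the components of $\mu$. It says that $Z_{\mathrm{cl}}$ is invariant and coisotropic and that, for symplectic $\omega$, its characteristic distribution is $\rho(A)$. About the rest of $Z$ there is Conjecture 11.4 of \cite{BW}: if $\omega$ is symplectic and $A$ integrates to a proper hamiltonian Lie groupoid, then $Z$ is locally cut out by quadratic polynomials. Finding the right notion of hamiltonian Lie groupoid was left as a part of the problem.

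The difficulty is that the groupoid need not preserve $\omega$. We show in Section~\ref{sec:ideal} that a source-connected groupoid does preserve $\omega$ modulo the differential ideal generated by the components of $\mu$.

In Section~\ref{sec:zero} we prove the main result, Theorem~\ref{thm:normal}. If $\omega$ is symplectic and $A$ integrates to \emph{any} proper Lie groupoid, then around every $x\in Z$ there are coordinates $(q,p,v)$ and a frame of $A$ in which
\begin{equation*}
\omega=\sum_i dq^i\wedge dp_i+\omega_V\,,\qquad \mu=\bigl(p,Q(v)\bigr)\,.
\end{equation*}
Here $Q$ is the quadratic momentum map of a symplectic representation $(V,\omega_V)$ of the isotropy Lie algebra. The conjecture therefore holds however hamiltonian Lie groupoids may be defined. In fact, the proof uses neither (H1) nor the integrability of $A$, but only a local condition on the image of the anchor. We go on to characterize the clean points, to treat regular presymplectic forms, and to extend the reduction of \cite{BW} from $Z_{\mathrm{cl}}$ to all of $Z$ (Theorem~\ref{thm:reduction}).

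Section~\ref{sec:linear} is devoted to (3). Theorem~\ref{thm:linear} says that $A$, $\omega$, and $\mu$ can be made simultaneously homogeneous around an orbit in $Z$ if and only if $\mu=-\rho^*\lambda$ for a primitive $\lambda$ of $\omega$ near that orbit. This is automatic when the source fibre has no first real cohomology. Here (H1) is used.

The examples of Section~\ref{sec:examples} show that the hypotheses are needed. In particular, $\mathfrak u(2)\ltimes\bbC^2$ carries a hamiltonian structure whose orbits are not those of any symplectic Lie algebra action near the origin. Thus properness alone does not give the linearization through which \cite{BW} proposed to approach the conjecture. We close with two questions and a discussion of related work.

\section{The differential ideal of a momentum section}
\label{sec:ideal}

Manifolds, including the spaces of arrows of Lie groupoids, are finite dimensional, Hausdorff, and second countable. In this section and the next, $(A,D,\mu)$ is only assumed to satisfy (H2) and (H3).

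\subsection{A review of hamiltonian Lie algebroids}

For a section $a$ of $A$ put $\mu_a=\langle\mu,a\rangle$ and $\gamma_a=\iota_{\rho a}\omega$. If $Da=\sum_j\alpha^j\otimes a_j$, then (H1) and (H2) read
\begin{align}
d\gamma_a&=\textstyle\sum_j\alpha^j\wedge\gamma_{a_j}\,,\label{eq:H1}\\
d\mu_a&=\gamma_a+\langle\mu,Da\rangle\,.\label{eq:H2}
\end{align}
In the presence of (H2), condition (H3) becomes
\begin{equation}
\rho a\cdot\mu_b=\langle\mu,[a,b]+D_{\rho b}a\rangle\,.\label{eq:H3}
\end{equation}
The functions $\mu_a$ form a finitely generated ideal $I\subseteq C^\infty(M)$ with zero set $Z$. Let $\calJ\subseteq\Omega(M)$ be the ideal generated by $I$ and $dI$, and let $\calF$ be the module of all vector fields $\rho a$. We use the same letters for their restrictions to open subsets. By \eqref{eq:H2} and \eqref{eq:H3},
\begin{equation}
\label{eq:basic}
X\cdot I\subseteq I\quad\text{and}\quad\iota_X\omega\in\calJ\qquad\text{for all }X\in\calF\,.
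\end{equation}

Let $x\in Z$. At $x$ we have $d\mu_a=\gamma_a$, so the common kernel of $dI$ is the $\omega$-orthogonal $\rho(A_x)^\perp$. It contains $\rho(A_x)$ by \eqref{eq:H3}. For symplectic $\omega$, the space
\begin{equation*}
V_x:=\rho(A_x)^\perp/\rho(A_x)\ \subseteq\ N_x:=T_xM/\rho(A_x)
\end{equation*}
inherits a symplectic form $\omega_V$, and we call it the \textbf{symplectic slice}.

Let $\xi=a(x)$ lie in the isotropy Lie algebra $\frakg_x=\ker\rho_x$. The linear part of $\rho a$ induces a linear vector field on $N_x$ which depends only on $\xi$. It preserves $V_x$ by \eqref{eq:H3}. Its restriction $\xi_V$ preserves $\omega_V$, because $\Lie_{\rho a}\omega=-d\langle\mu,Da\rangle$ vanishes on $\rho(A_x)^\perp$. The \textbf{quadratic momentum map} $Q:V_x\to\frakg_x^*$ has the components
\begin{equation*}
Q_\xi(v)=\tfrac12\,\omega_V(\xi_V(v),v)\,,\qquad\text{so that}\qquad dQ_\xi=\iota_{\xi_V}\omega_V\,.
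\end{equation*}

\subsection{A review of proper Lie groupoids}

A Lie groupoid $\calG\rightrightarrows M$ with source $\src$ and target $\tgt$ is \textbf{proper} if $(\tgt,\src):\calG\to M\times M$ is a proper map. We will use the following linearization theorem.

\begin{Theorem}[\cite{We02,Zung,CS}]
\label{thm:WZ}
Let $\calG$ be proper and $x\in M$. Write $P=\src^{-1}(x)$, $G=\calG_x$ for the compact isotropy group, and $N=N_x$ for its normal representation. The orbit of $x$ is a closed embedded submanifold. Over a neighborhood of this orbit, $\calG$ is isomorphic to the restriction of
\begin{equation*}
(P\times P\times N)/G\ \rightrightarrows\ (P\times N)/G
\end{equation*}
to a neighborhood of the zero section.
\end{Theorem}

Trivializing $P$ locally (see \cite{PPT,CM}), we get a chart $U=B\times B_N$ centered at $x$, where $B\subseteq\R^k$ and $B_N\subseteq N$ are balls, the second one $G$-invariant, such that
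\begin{equation}
\label{eq:product}
\calG|_U\cong(B\times B)\times(G\ltimes B_N)\,.
\end{equation}
Often we will need only the following consequence of \eqref{eq:product}.

\begin{Definition}
\label{def:orbproper}
$A$ is \textbf{orbitally proper} at $x$ if there are a representation $N$ of a compact Lie group $G$ and a chart $U=B\times B_N$ centered at $x$ on which $\calF$ is generated by the coordinate vector fields $\partial/\partial y^1,\dots,\partial/\partial y^k$ of $B$ and the fundamental vector fields $\xi_N$, $\xi\in\frakg$.
\end{Definition}

\begin{Remark}
\label{rmk:MZ}
The condition holds, with $G$ trivial, if $\rho$ has constant rank near $x$. It also holds if $\frakg_x$ is semisimple of compact type. In that case the splitting theorem for Lie algebroids (see \cite{BLM}) and the linearization theorem of Monnier and Zung \cite[Thm.~1.2]{MZ} identify $A$ near $x$ with $TB\times(\frakg_x\ltimes B_N)$. This is the Lie algebroid of \eqref{eq:product} with $G$ compact and simply connected.
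\end{Remark}

\subsection{Invariance modulo the differential ideal}

For a smooth map $\phi:S\to M$, let $\calJ_\phi$ be the differential ideal of $\Omega(S)$ generated by $\phi^*I$. For two such maps we write
\begin{equation*}
\phi_0\sim\phi_1\qquad\text{if}\qquad\calJ_{\phi_0}=\calJ_{\phi_1}\ \text{ and }\ \phi_1^*\omega-\phi_0^*\omega\in\calJ_{\phi_0}\,.
\end{equation*}
This is an equivalence relation, and it is preserved under precomposition with smooth maps. Since $I$ is finitely generated, a partition of unity shows that it can be checked locally on $S$.

\begin{Lemma}
\label{lem:homotopy}
Let $\phi_t:S\to M$, $0\le t\le1$, be a smooth family of maps with $\partial_t\phi_t=\sum_jc^j_t\,X_j\circ\phi_t$, for finitely many $X_j\in\calF$ and smooth functions $c^j$ on $[0,1]\times S$. Then $\phi_0\sim\phi_1$.
\end{Lemma}

\begin{proof}
Let $f$ be a column of generators of $I$. By \eqref{eq:basic}, $X_j\cdot f=C_jf$ for some matrices of functions $C_j$. Hence $\phi_t^*f$ solves the linear differential equation
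\begin{equation*}
\partial_t\,\phi_t^*f=\Bigl(\sum_jc^j_t\,\phi_t^*C_j\Bigr)\phi_t^*f\,.
\end{equation*}
So $\phi_t^*f=K_t\,\phi_0^*f$, where the matrix $K_t$ is invertible and smooth on $[0,1]\times S$. This gives $\calJ_{\phi_t}=\calJ_{\phi_0}$. Since $\omega$ is closed,
\begin{equation*}
\phi_1^*\omega-\phi_0^*\omega=d\int_0^1\sum_jc^j_t\,\phi_t^*(\iota_{X_j}\omega)\,dt\,.
\end{equation*}
By \eqref{eq:basic}, the integrand is a combination of the entries of $\phi_0^*f$ and $d\phi_0^*f$ with coefficients smooth in $t$. The integral therefore lies in $\calJ_{\phi_0}$.
\end{proof}

\begin{Definition}
A Lie groupoid over an open subset of $M$ is \textbf{compatible} with $(\omega,\mu)$ if $\src\sim\tgt$.
\end{Definition}

\begin{Proposition}
\label{prop:compatible}
A source-connected Lie groupoid is compatible if the anchor of its Lie algebroid takes sections into $\calF$. In particular, every source-connected integration of $A$ is compatible.
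\end{Proposition}

\begin{proof}
Let $O$ be the open set of arrows near which $\src\sim\tgt$. Around a unit, choose coordinates $(u,b)$, with $b$ in a ball, such that $\src(u,b)=u$ and the units are given by $b=0$. The kernel of $T\src$ is spanned by right invariant vector fields, and these are $\tgt$-related to elements of $\calF$. So Lemma~\ref{lem:homotopy} applies to $\phi_t(u,b)=\tgt(u,tb)$, and $O$ contains the units.

Near a composable pair of arrows in $O$, the multiplication $\mathsf m$ satisfies
\begin{equation*}
\tgt\circ\mathsf m=\tgt\circ\mathrm{pr}_1\sim\src\circ\mathrm{pr}_1=\tgt\circ\mathrm{pr}_2\sim\src\circ\mathrm{pr}_2=\src\circ\mathsf m\,.
\end{equation*}
Precomposing with a local section of the submersion $\mathsf m$, we see that $O$ is closed under products. In a source-connected groupoid, every arrow is a product of arrows from a given neighborhood of the units. Hence $O$ contains all arrows.
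\end{proof}

\begin{Remark}
\label{rmk:average}
Suppose that the action groupoid of a compact group $G$ is compatible. Let $S$ be an invariant submanifold, $\omega_S$ the pullback of $\omega$, and $f_j$ generators of $I|_S$. Restricting the relation $\src\sim\tgt$ to $G\times S$ gives
\begin{equation*}
g^*f_i=\sum_jc_{i,g}^jf_j\,,\qquad g^*\omega_S-\omega_S=\sum_j\bigl(f_j\,\sigma_g^j+df_j\wedge\beta_g^j\bigr)\,,
\end{equation*}
with coefficients that depend smoothly on $g\in G$. These identities can therefore be integrated over $G$.
\end{Remark}

\section{The zero locus and its reduction}
\label{sec:zero}

Except in Corollary~\ref{cor:presymp}, the form $\omega$ is symplectic in this section.

\subsection{The ideal in an equivariant chart}

\begin{Proposition}
\label{prop:slice}
Let $x\in Z$, and let $U$, $G$, $N$ be as in Definition~\ref{def:orbproper}. Assume that $G\ltimes U$ is compatible. Then $V:=V_x\subseteq N$ is a symplectic representation of $G$. There are a $k$-dimensional representation $W$ and an equivariant chart $(p,v)$ of $N$ centered at $0$, with values in $W\oplus V$, such that near $x$:
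\begin{itemize}
\item[(i)] $I$ is generated by the components $p_1,\dots,p_k$ of $p$ and those of $Q(v)$;
\item[(ii)] $\omega-v^*\omega_V\in\calJ$.
\end{itemize}
\end{Proposition}

\begin{proof}
The Lie algebras $\frakg$ and $\frakg_x$ act on $N=N_x$ by the same linear vector fields, namely those induced by the elements of $\calF$ that vanish at $x$. So we may use $\frakg$ to compute the components of $Q$. We will shrink neighborhoods without comment.

Choose sections $a_1,\dots,a_k$ and $b_1,\dots,b_l$ of $A|_U$ with $\rho a_i=\partial/\partial y^i$ and $\rho b_j=(\xi_j)_N$, where the $\xi_j$ span $\frakg$. We may assume that they generate $\Gamma(U,A)$. Indeed, from each member of a frame we can subtract a combination of the $a_i$ and $b_j$ with the same anchor, and add the result to the list of the $b_j$, with $\xi_j=0$.

\emph{Step 1: the orbit directions.} Identify $N$ with $\{y=0\}$. Lemma~\ref{lem:homotopy}, applied to $\phi_t(y,n)=(ty,n)$, shows that $I$ is generated by the pullback of $I_N:=I|_N$ along the projection to $N$, and that $\omega$ is congruent modulo $\calJ$ to the pullback of $\omega_N:=\omega|_N$.

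\emph{Step 2: the conjugate directions.} At $x$ we have $d\mu_{b_j}=0$, while the $d\mu_{a_i}$ are linearly independent with common kernel $\rho(A_x)^\perp=\R^k\oplus V$. The differentials at $0$ of the elements of $I_N$ thus form a $k$-dimensional subspace $W^*\subseteq N^*$, the annihilator of $V$. Since $G$ preserves $I_N$, it preserves $W^*$ and $V$.

Choose a linear map $\sigma:W^*\to I_N$ with $d\sigma(\ell)_0=\ell$, and replace it by
\begin{equation*}
\ell\longmapsto\int_Gg^*\,\sigma\bigl((g^{-1})^*\ell\bigr)\,dg\,.
\end{equation*}
The new map is equivariant and has the same differentials at $0$. By Remark~\ref{rmk:average} it still takes values in $I_N$. We view it as an equivariant map $p:B_N\to W$. Together with an equivariant linear projection $v:N\to V$, it forms a chart at $0$.

Express the $p_i$ in terms of the restrictions of the $\mu_{a_i}$ and $\mu_{b_j}$. Differentiating at $0$ shows that the coefficient matrix of the $\mu_{a_i}$ is invertible. So $I_N$ is generated by the $p_i$ and the $\mu_{b_j}$. Let $S$ be the invariant submanifold $\{p=0\}$ of $N$, with coordinate $v$, and put $f_j=\mu_{b_j}|_S$. Every form on $N$ is congruent modulo $p$ and $dp$ to the pullback along $v$ of its restriction to $S$. With Step 1 we obtain
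\begin{equation}
\label{eq:onS}
I=\bigl(p_i,\,f_j(v)\bigr)\,,\qquad\omega-v^*\omega_S\in\calJ\,.
\end{equation}

\emph{Step 3: averaging on $S$.} The average $\bar\omega$ of $\omega_S$ over $G$ is closed, and by Remark~\ref{rmk:average}
\begin{equation}
\label{eq:average}
\bar\omega=\omega_S+\sum_i\bigl(f_i\,\sigma^i+df_i\wedge\beta^i\bigr)\,.
\end{equation}
As the $f_i$ and $df_i$ vanish at $0$, the value of $\bar\omega$ at $0$ is $\omega_V$. In particular $G$ preserves $\omega_V$. By the equivariant Darboux theorem \cite{We77}, we can change $v$ by an equivariant diffeomorphism tangent to the identity so that $\bar\omega$ is the constant form $\omega_V$. Now (ii) follows from \eqref{eq:onS} and \eqref{eq:average}.

\emph{Step 4: comparison of $f$ with $Q$.} Let $f$ and $\mathbf Q$ be the columns with entries $f_j$ and $Q_{\xi_j}$, and let $X_j=(\xi_j)_V$. Modulo multiples of the $f_i$, Eqs.~\eqref{eq:H2} and \eqref{eq:H3} give $\iota_{X_j}\omega_S\equiv df_j$ and $X_j\cdot f_i\equiv0$ on $S$. Inserting $X_j$ into \eqref{eq:average} therefore yields
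\begin{equation*}
dQ_{\xi_j}\equiv df_j-\sum_i\beta^i(X_j)\,df_i\,.
\end{equation*}
The functions $\beta^i(X_j)$ vanish at $0$, so we can solve for $df$:
\begin{equation}
\label{eq:df}
df=C\,d\mathbf Q+\alpha f\,.
\end{equation}
Here $C$ is a matrix of functions with $C(0)=1$, and $\alpha$ is a matrix of 1-forms.

Since $\mathbf Q(tv)=t^2\mathbf Q(v)$, the restriction of \eqref{eq:df} to a ray is
\begin{equation*}
\partial_tf(tv)=2t\,C(tv)\,\mathbf Q(v)+\alpha_{tv}(v)\,f(tv)\,,\qquad f(0)=0\,.
\end{equation*}
Let $K(t,v)$ be the smooth matrix solution of
\begin{equation*}
\partial_tK=2t\,C(tv)+\alpha_{tv}(v)\,K\,,\qquad K(0,v)=0\,.
\end{equation*}
Then $K(t,v)\mathbf Q(v)$ solves the same initial value problem as $f(tv)$, whence $f(v)=K(1,v)\,\mathbf Q(v)$. Moreover $K(t,0)=t^2\cdot 1$, so $K(1,v)$ is invertible for small $v$. The entries of $f$ and of $\mathbf Q$ thus generate the same ideal, and (i) follows from \eqref{eq:onS}.
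\end{proof}

\subsection{The normal form}

\begin{Theorem}
\label{thm:normal}
Let $(A,D,\mu)$ satisfy (H2) and (H3) over a symplectic manifold. Let $x\in Z$, and let $k$ be the rank of $\rho$ at $x$. Assume that $A$ is orbitally proper at $x$, as is the case when $A$ integrates to a proper Lie groupoid. Then there are coordinates $(q,p,v)\in\R^k\times\R^k\times V_x$ centered at $x$ and a local trivialization of $A^*$ with fibre $\R^k\oplus\frakg_x^*$ in which
\begin{equation*}
\omega=\sum_{i=1}^kdq^i\wedge dp_i+\omega_V\,,\qquad\mu=\bigl(p,Q(v)\bigr)\,.
\end{equation*}
In particular, $Z$ coincides near $x$ with the quadratic cone $\R^k\times\{0\}\times Q^{-1}(0)$.
\end{Theorem}

\begin{proof}
We may take the group $G$ of Definition~\ref{def:orbproper} to be connected. Then $G\ltimes U$ is compatible by Proposition~\ref{prop:compatible}, and Proposition~\ref{prop:slice} provides coordinates $(y,p,v)$. Since $dQ$ vanishes at $0$, parts (i) and (ii) of that proposition show that the value of $\omega$ at $x$ is
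\begin{equation*}
\omega_0:=\sum_idq^i\wedge dp_i+\omega_V
\end{equation*}
for some linear functions $q^i$ of $(y,p,v)$. As $\omega$ is nondegenerate, $(q,p,v)$ is a coordinate system. Regard $\omega_0$ as a constant form. The closed form $\omega-\omega_0$ then lies in $\calJ$ and vanishes at $x$.

Let $E_0$ be the Euler vector field of these coordinates and $m_t$ the multiplication by $t$. The homotopy operator $\tau\mapsto\int_0^1t^{-1}m_t^*\iota_{E_0}\tau\,dt$ maps $\calJ$ to itself, because $I$ is generated by homogeneous polynomials. Thus $\omega-\omega_0=d\beta$ for a 1-form $\beta\in\calJ$. Using $g\,df=d(gf)-f\,dg$, we may assume that the coefficients of $\beta$ lie in $I$.

The forms $\omega_t=\omega_0+t\,d\beta$, $0\le t\le1$, are symplectic near $x$. The vector field $X_t$ defined by $\iota_{X_t}\omega_t=-\beta$ has coefficients in $I$. Its flow $\psi_t$ fixes $Z$ pointwise, so it exists near $x$ up to time $1$, and $\psi_1^*\omega=\omega_0$ by Moser's argument. A column $f$ of generators of $I$ satisfies $X_t\cdot f=C_tf$ with $C_t$ smooth, so $\psi_1^*I=I$ as in the proof of Lemma~\ref{lem:homotopy}. We thus obtain coordinates in which $\omega=\omega_0$ and $I$ is generated by the components of $(p,Q)$.

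Finally, the components of $\mu$ in any frame and those of $(p,Q)$ are two tuples of the same length $k+\dim\frakg_x$ which generate the same ideal in the local ring of germs at $x$. Each can be transformed by an invertible matrix into a minimal set of generators followed by zeros. By Nakayama's lemma, two minimal sets of generators differ by an invertible matrix. This gives the required change of frame.
\end{proof}

Theorem~\ref{thm:normal} proves Conjecture 11.4 of \cite{BW}. It also gives a converse to \cite[Thm.~5.4]{BW}.

\begin{Corollary}
Under the hypotheses of Theorem~\ref{thm:normal}, the following are equivalent:
\begin{itemize}
\item[(i)] $x\in Z_{\mathrm{cl}}$.
\item[(ii)] $Z$ is a coisotropic submanifold near $x$.
\item[(iii)] $\frakg_x$ acts trivially on $V_x$.
\end{itemize}
In particular, if the anchor has constant rank, then all of $Z$ is clean.
\end{Corollary}

\begin{proof}
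At a clean point $z$ we have $T_zZ=\rho(A_z)^\perp\supseteq\rho(A_z)$, so (i) implies (ii). If (iii) holds, then $I=(p_1,\dots,p_k)$, which gives (i).

Assume (ii). A cone which is a submanifold near its vertex equals its tangent space there. So $Q^{-1}(0)$ is a coisotropic linear subspace of $V_x$. A $G$-invariant complex structure compatible with $\omega_V$ preserves $Q$. Hence this subspace is complex, and therefore symplectic. It must then be all of $V_x$, so that $Q=0$.
\end{proof}

\begin{Corollary}
\label{cor:presymp}
Let $\omega$ be presymplectic of constant rank, with kernel $TM^\perp$. Assume that $A$ is orbitally proper at $x\in Z$ and that $\rho(A_x)\cap T_xM^\perp=0$. Then there are coordinates $(q,p,v,z)$ centered at $x$, with $TM^\perp$ spanned by the $z$-directions, and a frame in which $\omega$ and $\mu$ are given by the formulas of Theorem~\ref{thm:normal}. Here $v$ ranges over $\rho(A_x)^\perp/(\rho(A_x)\oplus T_xM^\perp)$.
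\end{Corollary}

\begin{proof}
Take $G$ connected. By Proposition~\ref{prop:compatible}, $G$ preserves $\rho(A_x)^\perp$ and the restriction of $\omega_x$ to it. So it preserves the kernel $\rho(A_x)\oplus T_xM^\perp$ of that restriction. Let $N'$ be an invariant complement of the image of $T_xM^\perp$ in $N$.

Near $x$, the submanifold $M'=B\times(B_N\cap N')$ is complementary to the characteristic foliation, hence symplectic. Since $\calF$ is tangent to $M'$, the data $(A,D,\mu)$ restrict to $M'$, where Theorem~\ref{thm:normal} applies. The form $\omega$ is the pullback of $\omega|_{M'}$ under the projection along the characteristic leaves. By (H2), $\mu$ is parallel along these leaves. It remains to extend the frame from $M'$ by parallel transport along radial lines in leaf coordinates $z$.
\end{proof}

\subsection{Singular reduction}

We recall the theorem of Sjamaar and Lerman \cite{SL} for a hamiltonian action of a compact group $G$ on $V$ with momentum map $Q$. The points of $Q^{-1}(0)$ of a given orbit type form a submanifold, and the pullback of the symplectic form descends to a symplectic form on its quotient. These quotients stratify $Q^{-1}(0)/G$. The restrictions of invariant smooth functions on $V$ form a Poisson algebra, whose bracket is computed on the strata.

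Let now $\calG$ be a compatible proper groupoid integrating $A$. By compatibility, $Z$ is $\calG$-invariant. Call a function on an open subset of $Z/\calG$ \textbf{smooth} if its pullback to $Z$ extends locally to smooth functions on $M$. For a compact Lie group $H$, let $Z_H$ be the set of points of $Z$ whose isotropy group is isomorphic to $H$. In the next statement, a manifold may have components of different dimensions.

\begin{Theorem}
\label{thm:reduction}
Let $(A,D,\mu)$ satisfy (H2) and (H3) over a symplectic manifold. Let $\calG$ be a proper Lie groupoid integrating $A$ which is source-connected or, more generally, compatible.
\begin{itemize}
\item[(i)] Each $Z_H$ is a submanifold on which the pullback of $\omega$ has kernel $\rho(A)$. This pullback descends to a symplectic form on the manifold $Z_H/\calG$.
\item[(ii)] For $x\in Z$, a neighborhood of $[x]$ in $Z/\calG$ is homeomorphic to a neighborhood of $[0]$ in the symplectic quotient $Q^{-1}(0)/\calG_x$ of $V_x$. The homeomorphism respects smooth functions, isotropy types, and the symplectic forms of (i).
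\item[(iii)] The smooth functions on $Z/\calG$ are closed under the Poisson bracket computed on the manifolds $Z_H/\calG$.
\end{itemize}
Thus $Z/\calG$ is a stratified symplectic space, whose strata are the connected components of the $Z_H/\calG$.
\end{Theorem}

\begin{proof}
Choose a chart \eqref{eq:product} with $G=\calG_x$. The subgroupoid $G\ltimes U$ of $\calG$ is compatible, so Proposition~\ref{prop:slice} applies. Its change of coordinates is equivariant and involves only $N$. We may therefore assume that \eqref{eq:product} holds with $B_N$ replaced by a product $B_W\times B_V$ of invariant balls in the coordinates $(p,v)$. Then
\begin{equation*}
Z\cap U=B\times\{0\}\times\bigl(Q^{-1}(0)\cap B_V\bigr)\,,
\end{equation*}
and the image of this set in $Z/\calG$ is open and homeomorphic to $(Q^{-1}(0)\cap B_V)/G$.

The isotropy group of $(y,0,v)$ is $G_v$. A closed subgroup of the compact Lie group $G$ which is isomorphic to $G$ equals $G$. Hence
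\begin{equation*}
Z_G\cap U=B\times\{0\}\times(V^G\cap B_V)\,.
\end{equation*}
Elements of $\calJ$ pull back to zero on every submanifold contained in $Z$. By Proposition~\ref{prop:slice}(ii), $\omega$ and $v^*\omega_V$ therefore have the same pullback to every submanifold in $Z\cap U$. Since $V^G$ is a symplectic subspace, the kernel of this pullback on $Z_G\cap U$ is $TB=\rho(A)$. So we get symplectic charts $V^G\cap B_V$ for $Z_G/\calG$. The transition maps come from local bisections of $\calG$. They are symplectic because $\tgt^*\omega-\src^*\omega\in\calJ_\src$ pulls back to zero on $\src^{-1}(Z_G)$. As $x$ was arbitrary, this proves (i). It also shows that our homeomorphism respects isotropy types and symplectic forms.

A smooth function on the image of $Z\cap U$ gives a function on $Q^{-1}(0)\cap B_V$ which extends smoothly to $B_V$, and by averaging the extension can be chosen invariant. Conversely, an invariant smooth function on $B_V$ pulls back to $U$, and local bisections carry it to a local extension near every point of $Z$ in the saturation of $U$. This completes the proof of (ii).

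In $V$, the partitions by isomorphism type and by conjugacy class of stabilizers have the same connected components, by the slice theorem and the observation on subgroups made above. So (iii) and the last assertion follow from (ii) and the theorem of Sjamaar and Lerman.
\end{proof}

\section{Linearization around an orbit}
\label{sec:linear}

Theorem~\ref{thm:normal} gives no normal form for the anchor away from $Z$, or for the bracket. We now ask for one. In this section $A$ is a hamiltonian Lie algebroid, so that (H1) holds as well, over a symplectic manifold. Except in Corollary~\ref{cor:semisimple}, we assume that $A$ integrates to a proper Lie groupoid $\calG$. Let $L\subseteq Z$ be the $A$-orbit of a point $x$. It is an embedded isotropic submanifold, and we write $A_L=A|_L$.

\subsection{Statement of the theorem}

On a direct sum $W_1\oplus W_2\to L$ of vector bundles, consider the maps $\kappa_t(v,p)=(tv,t^2p)$ and their generator $E_0=v\,\partial_v+2p\,\partial_p$.

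\begin{Definition}
The triple $(A,\omega,\mu)$ is \textbf{homogeneous around $L$} if $L$ has a tubular neighborhood $\pi:U\to L$ with the following properties. The set $U$ is open in some $W_1\oplus W_2$ and stable under $\kappa_t$ for $0\le t\le1$. The Lie algebroid $A|_U$ is isomorphic, by a map which is the identity over $L$, to an action Lie algebroid $A_L\ltimes U=\pi^*A_L$. For $0<t\le1$ and all $a\in\Gamma(A_L)$,
\begin{equation*}
\kappa_t^*(\rho a)=\rho a\,,\qquad\kappa_t^*\omega=t^2\omega\,,\qquad\kappa_t^*\mu_a=t^2\mu_a\,.
\end{equation*}
\end{Definition}

A homogeneous triple is polynomial along the fibres of $\pi$, so it is determined by finite jets along $L$. Pulling back \eqref{eq:H1} and \eqref{eq:H2} by $\kappa_t$, dividing by $t^2$, and letting $t\to0$, we see that it is hamiltonian for the connection $\pi^*(D|_L)$ as well.

If $L$ is a point, then nondegeneracy of $\omega$ forces $W_2=0$. In this case homogeneity means that $A=\frakg_x\ltimes V_x$ for the linear action, $\omega=\omega_V$, and $\mu=Q$. This is the conclusion of the symplectic Bochner theorem.

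\begin{Theorem}
\label{thm:linear}
The following are equivalent:
\begin{itemize}
\item[(i)] $(A,\omega,\mu)$ is homogeneous around $L$.
\item[(ii)] Near $L$ there is a 1-form $\lambda$ with $d\lambda=\omega$ and $\mu=-\rho^*\lambda$.
\end{itemize}
Both conditions hold if $H^1(\src^{-1}(x),\R)=0$.
\end{Theorem}

Since $L$ is isotropic, $\omega$ has a primitive $\lambda_0$ near $L$ which pulls back to zero on $L$. The $A$-form $\mu+\rho^*\lambda_0$ is closed by (H3), and (ii) says that its class in the first cohomology of the germ of $A$ along $L$ vanishes.

For the proof, let $P$ be the connected component of the unit in $\src^{-1}(x)$, let $G=P\cap\calG_x$, and let $N=N_x$. By Theorem~\ref{thm:WZ} we may assume that, near $L$,
\begin{equation}
\label{eq:model}
M=\nu:=(P\times N)/G\,,\qquad A=(TP\times N)/G=A_L\ltimes\nu\,.
\end{equation}
The sections of $A$ are then the $G$-invariant vector fields on $P\times N$ tangent to the first factor. The subbundle $TL^\perp\subseteq TM|_L$ is the common kernel of $dI$, so it is preserved by the flows of $\calF$. Thus $W_1:=TL^\perp/TL$ is an $A_L$-invariant subbundle of $\nu$. Let $W_2$ be its orthogonal complement for an invariant metric.

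\subsection{An Euler-like Liouville vector field}

\begin{Lemma}
\label{lem:liouville}
Assume (ii). Then $\lambda$ can be chosen so that the vector field $E$ defined by $\iota_E\omega=2\lambda$ is conjugate to $E_0$ by a diffeomorphism between neighborhoods of $L$ which fixes $L$ pointwise.
\end{Lemma}

\begin{proof}
We are free to subtract from $\lambda$ the differential of an $A$-invariant function. By (ii) and \eqref{eq:H2},
\begin{equation}
\label{eq:Llambda}
\Lie_{\rho a}\lambda=-d\mu_a+\gamma_a=-\langle\mu,Da\rangle\,.
\end{equation}
Along $L$, the form $\lambda$ annihilates $TL=\rho(A_L)$, and the right hand side of \eqref{eq:Llambda} vanishes. So $\lambda|_L$ is an invariant section of $\nu^*$, that is, an invariant fibrewise linear function on $\nu$. After subtracting its differential, $\lambda$ vanishes at all points of $L$.

Now $b(u,w):=u\cdot\lambda(w)$ is a well-defined bilinear form on $TM|_L$. It satisfies $b(u,w)-b(w,u)=\omega(u,w)$ and vanishes for $u\in TL$. Its restriction to $TL^\perp$ therefore descends to $W_1$. The resulting form is invariant, because the derivative of the right hand side of \eqref{eq:Llambda} vanishes in the directions of $TL^\perp$. Extend its symmetric part by zero on $W_2$ to a form $\sigma$ on $\nu$, and subtract from $\lambda$ the differential of the invariant function $n\mapsto\frac12\sigma(n,n)$. We then have $b=\frac12\omega$ on $TL^\perp$.

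The vector field $E$ vanishes on $L$, and its derivative $E'$ along $L$ is given by $\omega(E'u,w)=2b(u,w)$. Hence
\begin{equation}
\label{eq:Eprime}
E'u-u\in TL\qquad\text{for }u\in TL^\perp\,.
\end{equation}
Moreover $\gamma_a(E)=-2\lambda(\rho a)=2\mu_a$, so \eqref{eq:H2} gives
\begin{equation}
\label{eq:Emu}
E\cdot\mu_a=2\mu_a+\langle\mu,D_Ea\rangle\,.
\end{equation}

Let $C_w$ be the sheaf of functions $f$ with $\kappa_t^*f=O(t^w)$. Thus $C_1$ consists of the functions vanishing on $L$, and $C_2$ of those whose differential also annihilates $TL^\perp$. We claim that
\begin{equation}
\label{eq:weights}
E\cdot f-wf\in C_{w+1}\qquad\text{for }f\in C_w\,,\quad w=0,1,2\,.
\end{equation}
For $w=0$ this holds because $E$ vanishes on $L$, and for $w=1$ by \eqref{eq:Eprime}. The $f\in C_2$ satisfying \eqref{eq:weights} then form an ideal which contains $C_1^2$. By \eqref{eq:Emu} it also contains $I$, as $D_Ea$ vanishes on $L$. Since $dI$ spans the annihilator of $TL^\perp$, we have $C_2=I+C_1^2$, which proves the claim.

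The rest is the argument of \cite{BLM,Me}. Applying \eqref{eq:weights} to bundle coordinates shows that $Y_t:=t^{-1}\kappa_t^*(E-E_0)$ extends smoothly to $t=0$. It vanishes on $L$, so its flow $\psi_t$ exists near $L$ for $0\le t\le1$. We compute
\begin{equation*}
\frac{d}{dt}\,\psi_t^*\kappa_t^*E=t^{-1}\,\psi_t^*\kappa_t^*\bigl([E_0,E]+[E-E_0,E]\bigr)=0\,.
\end{equation*}
Since $\kappa_t^*E\to E_0$ as $t\to0$, it follows that $\psi_1^*E=E_0$.
\end{proof}

\subsection{Lifting to a derivation of the Lie algebroid}

\begin{Lemma}
\label{lem:derivation}
Let $E$ be as in Lemma~\ref{lem:liouville}. Near $L$ there is a derivation $\delta$ of the bracket of $A$ such that $\delta(fa)=(E\cdot f)a+f\,\delta a$ and $(\delta a)|_L=0$ for all functions $f$ and sections $a$.
\end{Lemma}

\begin{proof}
By \eqref{eq:H1}, \eqref{eq:H2}, and $\gamma_a(E)=2\mu_a$,
\begin{equation*}
\Lie_E\gamma_a=2\,d\mu_a+\gamma_{D_Ea}-2\langle\mu,Da\rangle=2\gamma_a+\gamma_{D_Ea}\,.
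\end{equation*}
On the other hand, $\Lie_E\omega=2\omega$ gives $\Lie_E\gamma_a=2\gamma_a+\iota_{[E,\rho a]}\omega$. Therefore
\begin{equation}
\label{eq:EF}
[E,\rho a]=\rho(D_Ea)\,.
\end{equation}

We work in the model \eqref{eq:model}. Lift $E$ horizontally to a $G$-invariant vector field $\hat E$ near $P\times\{0\}$ in $P\times N$. Its $N$-component is a family $E_y$, $y\in P$, of vector fields on $N$ vanishing at $0$, with $g_*E_y=E_{yg^{-1}}$. Let $\calM$ be the sheaf of families of the form $\sum_jf^j(y,n)\,(\xi_j)_N$ with $\xi_j\in\frakg$.

The module of vector fields on $P\times N$ with $N$-component in $\calM$ is generated by the sections of $A$ and the fundamental vector fields of the diagonal action. The latter commute with $\hat E$. By \eqref{eq:EF}, $[\hat E,a]-D_Ea$ is tangent to the orbits of the diagonal action. So $\hat E$ preserves this module. Taking the bracket of $\hat E$ with vector fields on $P$, we find that the derivatives of $E_y$ with respect to $y$ lie in $\calM$.

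Integration along segments in a chart of $P$ shows that $E_y-E_{y_1}\in\calM$ near $(y_1,0)$, for every $y_1\in P$. In particular, the germ of $E_y$ at $0$ modulo the $\xi_N$ is locally constant in $y$, and hence constant. So, for a fixed $y_0$, we have $E_y-E_{y_0}\in\calM$ near every point of $P\times\{0\}$. Since $y_0G$ is compact, the same is true with $E_{y_0}$ replaced by the $G$-invariant vector field
\begin{equation*}
Y:=\int_GE_{y_0g}\,dg\,.
\end{equation*}
Viewing $Y$ as a vector field on $\nu$, we conclude that $E-Y$ lies locally in $\calF$. A partition of unity gives a section $c$ of $A$ near $L$ with $E=Y+\rho c$.

Both $E$ and $Y$ vanish on $L$, so $c|_L$ is a section of $P\times_G\frakg$. Write $\frakg=\frakk\oplus\frakk'$, where $\frakk$ is the kernel of the representation $N$ and $\frakk'$ is an invariant complement. A section of $P\times_G\frakk$ pulls back to a section of $A_L\ltimes\nu$ with zero anchor. We may therefore assume that $c|_L$ takes values in $P\times_G\frakk'$.

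Put $\delta a=[Y,a]+[c,a]$, where the brackets are those of vector fields on $P\times N$. This is a derivation which satisfies the required Leibniz rule and $\rho(\delta a)=[E,\rho a]$. Since $Y(0)=0$, the restriction $(\delta a)|_L=[c|_L,a|_L]$ takes values in $P\times_G\frakk'$. By \eqref{eq:EF}, the section $\delta a-D_Ea$ has zero anchor near $L$. Its restriction to $L$, which is $(\delta a)|_L$, thus acts trivially on $\nu$ and takes values in $P\times_G\frakk$. Hence $(\delta a)|_L=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Assume (ii). By Lemma~\ref{lem:liouville}, there is a tubular neighborhood $\pi:U\to L$, stable under the $\kappa_t$, in which $E=E_0$. The derivation of Lemma~\ref{lem:derivation} has the form $\delta=D_E+\Theta$, where $\Theta$ is an endomorphism of $A$ which vanishes on $L$. Along the curve $t\mapsto\kappa_t(z)$, the equation $\delta\tilde a=0$ reads
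\begin{equation*}
D_{\partial_t}\tilde a+t^{-1}\Theta(\kappa_tz)\,\tilde a=0\,.
\end{equation*}
The coefficients of this linear equation are smooth at $t=0$, and the equation is invariant under rescaling of $t$. So every section $a$ of $A_L$ has a unique smooth extension $\tilde a$ to $U$ with $\delta\tilde a=0$, and these extensions define an isomorphism $\pi^*A_L\cong A|_U$.

Since $\delta$ is a derivation, uniqueness gives $[\tilde a,\tilde b]=\widetilde{[a,b]}$. Moreover $[E,\rho\tilde a]=\rho(\delta\tilde a)=0$. Hence $\rho\tilde a$ is invariant under the $\kappa_t$ and, letting $t\to0$, it is $\pi$-related to $\rho a$. Thus $A|_U=A_L\ltimes U$. Finally, $\Lie_E\omega=2\omega$ and $\Lie_E\lambda=2\lambda$, so $\omega$ and $\mu_{\tilde a}=-\lambda(\rho\tilde a)$ are homogeneous of degree 2. This proves (i).

Conversely, assume (i), and let $\lambda=\frac12\iota_{E_0}\omega$, so that $d\lambda=\omega$. For $a\in\Gamma(A_L)$, inserting $E_0$ into \eqref{eq:H2} gives
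\begin{equation*}
2\mu_a+2\lambda(\rho a)=\langle\mu,D_{E_0}a\rangle\,.
\end{equation*}
The left hand side is homogeneous of degree 2, while the pullback of the right hand side by $\kappa_t$ is $O(t^3)$. So both vanish, and (ii) holds.

Suppose now that $H^1(P,\R)=0$. Let $\lambda_0$ be a primitive of $\omega$ near $L$. In the model \eqref{eq:model}, the closed $A$-form $\mu+\rho^*\lambda_0$ is a $G$-invariant family of closed 1-forms along $P$, defined near $P\times\{0\}$. The germs of its primitives at the points of $P\times\{0\}$ form a torsor over $P$ under a constant sheaf, whose stalk is the real vector space of germs of functions at $0\in N$. As $H_1(P,\R)=0$, the torsor has a section. A section of a sheaf over a closed subset of a manifold extends to a neighborhood, so there is a primitive $f$ near $P\times\{0\}$. After averaging over $G$, it descends to a function near $L$ with $\DA f=\mu+\rho^*\lambda_0$. Then $\lambda=\lambda_0-df$ satisfies (ii). \qed

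\medskip

The local version of the theorem needs no groupoid at all.

\begin{Corollary}
\label{cor:semisimple}
Let $A$ be any hamiltonian Lie algebroid over a symplectic manifold, and let $x\in Z$ be a point at which $\frakg_x$ is semisimple of compact type. Then the restriction of $(A,\omega,\mu)$ to a neighborhood of $x$ is homogeneous around the orbit of $x$. If also $\rho_x=0$, then $(A,\omega,\mu)$ is isomorphic near $x$ to $(\frakg_x\ltimes V_x,\omega_V,Q)$.
\end{Corollary}

\begin{proof}
By Remark~\ref{rmk:MZ}, $A$ integrates near $x$ to a proper groupoid with simply connected source fibres $B\times G$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Zero loci which are not conical}

The first three examples are hamiltonian actions, equipped with the trivial connection. Let $H$ be a smooth function on a symplectic vector space $(V,\omega_V)$. Its zero set can be any closed subset of $V$.

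\begin{Example}
The hamiltonian vector field of $H$ defines a hamiltonian Lie algebroid $\R\ltimes V$ with $Z=H^{-1}(0)$. So orbital properness cannot be omitted from Theorem~\ref{thm:normal}.
\end{Example}

\begin{Example}
The closed form $\omega=\omega_V+d\theta\wedge dH$ on $S^1\times V$ has constant rank $\dim V$. The free action of the circle has momentum map $H$, so that $Z=S^1\times H^{-1}(0)$. Thus the conjecture does not extend to all regular presymplectic manifolds, and the condition $\rho(A_x)\cap T_xM^\perp=0$ cannot be omitted from Corollary~\ref{cor:presymp}.
\end{Example}

\begin{Example}
Let $\omega_0$ be the standard form on $\bbC$, let $h=\frac12|z|^2$, and let $F$ be a smooth function. For $\omega=F'(h)\,\omega_0$, the circle action generated by $h$ has momentum map $F(h)$. Its zero locus can consist of the origin and a sequence of circles converging to it. So constancy of the rank cannot be omitted from Corollary~\ref{cor:presymp} either.
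\end{Example}

\subsection{Failure of the symplectic Bochner theorem}

Condition (ii) of Theorem~\ref{thm:linear} involves $\mu$, and one might hope that at least $A$ and $\omega$ can always be linearized together. This is false.

\begin{Proposition}
\label{prop:counter}
The Lie algebroid $A$ of the proper groupoid $U(2)\ltimes\bbC^2$ is hamiltonian, with $\mu(0)=0$, for a symplectic form $\omega$ with the following property: on no neighborhood of $0$ is $\calF$ generated by vector fields which preserve $\omega$.
\end{Proposition}

\begin{proof}
Let $\omega_0$ be the standard form and $\lambda_0=\frac12\iota_{E_0}\omega_0$, where $E_0$ is the Euler vector field. Choose $\xi_0$ in the center of $\mathfrak u(2)$ and a basis $\xi_1,\xi_2,\xi_3$ of $\mathfrak{su}(2)$ such that the standard momentum map $-\rho^*\lambda_0$ has the components
\begin{equation*}
Q_0=h:=\tfrac12|z|^2\,,\qquad Q_1+iQ_2=\bar z_1z_2\,,\qquad Q_3=\tfrac12\bigl(|z_1|^2-|z_2|^2\bigr)\,.
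\end{equation*}
Differentiating $h^2=Q_1^2+Q_2^2+Q_3^2$ shows that the section $e=h\,\xi_0-\sum_{i=1}^3Q_i\,\xi_i$ has zero anchor.

Let $\epsilon(h)=\exp(-1/h)$, and consider the diffeomorphism
\begin{equation*}
\Psi(z_1,z_2)=\bigl(z_1,(1+\epsilon(h))\,z_2\bigr)
\end{equation*}
of $\bbC^2$. Let $\theta\in\mathfrak u(2)^*$ annihilate $\mathfrak{su}(2)$ and satisfy $\theta(\xi_0)=1$. We set
\begin{equation*}
\lambda=\Psi^*\lambda_0\,,\qquad\omega=d\lambda\,,\qquad\mu=-\rho^*\lambda+h^2\theta\,.
\end{equation*}
Since $h$ is invariant, $\DA(h^2\theta)=0$, so that (H3) holds. Note that $\mu_e=h^3$.

We construct the connection in three steps. Call a tensor \emph{negligible} if it vanishes to infinite order at $0$, as $\lambda-\lambda_0$ does. First, take the frame $a_0=(1+h)^{-2}\xi_0$ and $a_i=\xi_i$, $i=1,2,3$. Up to negligible terms, $\mu_{a_0}=h/(1+h)$ and $\gamma_{a_0}=(1+h)^{-2}dh$, while $\mu_{a_i}=Q_i$ and $\gamma_{a_i}=dQ_i$. So $d\mu_{a_j}-\gamma_{a_j}$ and $d\gamma_{a_j}$ are negligible for $j=0,\dots,3$.

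Second, consider the bundle map
\begin{equation*}
T:T^*M\otimes A\longrightarrow\wedge^2T^*M\,,\qquad\alpha\otimes a\longmapsto\alpha\wedge\gamma_a\,.
\end{equation*}
Away from $0$, the $\gamma_a$ span a hyperplane in $T^*M$, so $T$ is surjective. Up to a negligible term, $\det(TT^*)$ is a homogeneous polynomial which is positive away from $0$. The right inverse $T^*(TT^*)^{-1}$ therefore takes negligible forms to smooth negligible sections. Choose negligible $\beta_j$ with $T\beta_j=d\gamma_{a_j}$, and define a connection by $D'a_j=\beta_j$. It satisfies (H1), and $\eta:=D'\mu-\gamma$ is negligible.

Third, put
\begin{equation*}
Da:=D'a+h^{-3}\langle\eta,a\rangle\otimes e\,.
\end{equation*}
This is a smooth connection. It satisfies \eqref{eq:H1} because $\gamma_e=0$, and \eqref{eq:H2} because $\mu_e=h^3$. Hence $A$ is hamiltonian.

Let now $X\in\calF$ preserve $\omega$ on a ball around $0$, so that $\iota_X\omega=df$. As $X$ is tangent to the spheres $\{h=c\}$, the function $f$ is constant along their characteristics. The map $\Psi$ commutes with the diagonal torus of $U(2)$ and takes $\{h=c\}$ to an ellipsoid whose characteristic flow for $\omega_0$ has frequency ratio $(1+\epsilon(c))^2$. For a dense set of values $c$ this ratio is irrational, so the characteristics are dense in the orbits of the torus. By continuity, $f$ is invariant under the torus. Thus $X$ is $\omega$-orthogonal to the orbits of the torus. At a point with $z_1z_2\neq0$, such vector fields span a space of dimension at most 2, whereas $\rho(A)$ has dimension 3.
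\end{proof}

\subsection{Cotangent bundles of riemannian manifolds}

Around an orbit of positive dimension, even a homogeneous triple need not come locally from a symplectic Lie algebra action. This is why Theorem~\ref{thm:linear} is not phrased in terms of the models of \cite{GS,Marle}.

\begin{Example}
Let $(L,g)$ be a connected riemannian manifold and $A_L$ the Atiyah algebroid of its orthonormal frame bundle. Then $A=A_L\ltimes T^*L$ integrates to a proper groupoid. With $\lambda$ the canonical 1-form, $\omega=d\lambda$ and $\mu=-\rho^*\lambda$ satisfy (H3) and are homogeneous around the zero section.

The fibre of $A_L$ at $y$ consists of the 1-jets of vector fields $X$ for which $\Lie_Xg$ vanishes at $y$. By the algebraic argument that produces the Levi-Civita connection, each of them extends to a unique 2-jet for which the first derivatives of $\Lie_Xg$ vanish at $y$ as well. For this extension $j^1X$ is tangent to $A_L$ at $y$, and declaring it horizontal defines a connection. We pull this connection back to $A$. If $a\in\Gamma(A_L)$ is horizontal at $y$, then $\rho a$ has the same 1-jet along $T_y^*L$ as a cotangent lift. So $\Lie_{\rho a}\omega$ and $\Lie_{\rho a}\lambda$ vanish on this fibre. These are the conditions \eqref{eq:H1} and \eqref{eq:H2}, and $A$ is hamiltonian.

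Suppose that a local element of $\calF$ near $y\in L$ is symplectic. Its hamiltonian Poisson commutes with $|p|^2$, and so does the term linear in $p$ of its Taylor expansion along the fibres. The restriction of the vector field to $L$ is therefore a Killing field. If $L$ is a surface whose curvature has nonzero differential at $y$, such vector fields cannot generate $\calF$ near $y$.
\end{Example}

\section{Open questions}

Compactness of $G$ enters the proof of Theorem~\ref{thm:normal} through averaging. For a nonclosed group of isometries one would have to average over the closure, which may lead out of $\calJ$.

\begin{Question}
Does Theorem~\ref{thm:normal} remain true if, in Definition~\ref{def:orbproper}, $\frakg$ is an arbitrary Lie subalgebra of $\mathfrak{so}(N)$?
\end{Question}

In Proposition~\ref{prop:counter}, $\omega$ agrees with $\omega_0$ to infinite order at the origin. This suggests a second question.

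\begin{Question}
Suppose that the proper groupoid and the hamiltonian structure are real analytic. Can $A$ and $\omega$ always be linearized simultaneously at a fixed point in $Z$?
\end{Question}

\section{Related work}

Blohmann, Ronchi, and Weinstein \cite{BRW} extended the theorem on the clean zero locus to Poisson manifolds. Hirota and Ikeda \cite{HI} proved a reduction theorem in that setting, assuming that the zero locus and its quotient are manifolds and that the momentum section satisfies a further compatibility condition. Neither paper describes the singular points, and we know of no earlier proof of the conjecture of \cite{BW}.

For group actions, the quadratic nature of the singularities is due to Arms, Marsden, and Moncrief \cite{AMM}, and the stratification to Sjamaar and Lerman \cite{SL}. Mol \cite{Mol} obtained a normal form and a stratification for hamiltonian actions of proper symplectic groupoids. There the groupoid carries a multiplicative symplectic form, and the momentum map takes values in its base, so the setting differs from that of momentum sections. The orbit spaces of general proper groupoids are stratified in \cite{PPT,CM}.

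Two of our tools are taken from elsewhere. The class of $\omega$ modulo $\calJ$ is an algebraic restriction in the sense of Domitrz, Janeczko, and Zhitomirskii \cite{DJZ}. The Moser argument in the proof of Theorem~\ref{thm:normal} is their generalization of the Darboux--Givental theorem, in the version for ideals found in \cite{Do}. It takes the homogeneity of the ideal as a hypothesis, which here is supplied by Proposition~\ref{prop:slice}. The method of Euler-like vector fields and their lifts to Lie algebroids is due to Bursztyn, Lima, and Meinrenken \cite{BLM}. The weighting along an isotropic submanifold used in Section~\ref{sec:linear}, and the idea of looking for a weighted Euler-like $E$ with $\Lie_E\omega=2\omega$, come from Meinrenken's proof of the isotropic embedding theorem \cite{Me}.

\end{document}
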